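\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\title{\textbf{Bell's Inequality, Concurrence and Entanglement\\
in Arbitrary Pure States of Qubits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a pure state of two qubits, the maximal violation of Bell's inequality is
$2\sqrt{1+C^2}$, where $C$ is the concurrence. For $n$ separately measured qubits,
such relations have been obtained for special families, such as superpositions of two
product states. We give one Bell inequality, built from single-qubit observables, whose
maximal violation equals $2\sqrt{1+C^2}$ for \emph{every} pure $n$-qubit state, with $C$
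the concurrence between one qubit and the rest. It contains $2^n$ observables, and we prove
that any inequality whose maximal violation is a strictly increasing function of $C$ needs
at least $\frac34\,2^n-1$. When both regions contain two or more qubits, we prove that no
maximal violation is a one-to-one function of the entanglement entropy. For these
bipartitions we give an inequality whose maximal violation has sharp lower and upper bounds
in terms of the entropy. We apply the exact relation to the XY chain and the Wen-Plaquette
model.
\end{abstract}

\section{Introduction}
\label{s1}

The entanglement of a pure state $\ket\psi$ between complementary regions $A$ and $B$ can be
described in two ways. The first uses the reduced density matrix $\rho_A$, through the
entanglement entropy or the concurrence,
\begin{equation}
S_A=-\Tr\rho_A\ln\rho_A,\qquad C(\psi)=\sqrt{2(1-\Tr\rho_A^2)} .
\end{equation}
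The second uses correlations between local measurements, through the violation of Bell's
inequality \cite{Bell,CHSH}. For two qubits the descriptions are equivalent, because the
maximal value of the Clauser--Horne--Shimony--Holt (CHSH) operator is $2\sqrt{1+C^2(\psi)}$
\cite{Gisin,Horodecki,VW}.

For $n$ qubits, each measured by a different observer, the qualitative connection is settled.
Every entangled pure state violates a Bell inequality \cite{PR}, one fixed inequality suffices
\cite{Yu}, and every genuinely multipartite entangled pure state is genuinely multipartite
nonlocal \cite{LSZ}. These theorems do not express the size of the violation through a measure
of entanglement.

Chang, Chu and Ma \cite{CCM} asked for such a quantitative relation. They derived a formula in
terms of the concurrence for superpositions of two locally orthogonal product states, gave
upper bounds for some other states with two coefficients, and left the generic state open.
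Wu, Meng, Zhou and Chen \cite{Wu} recently showed that the same formula is the exact maximum
of an extended Mermin-type operator on generalized Greenberger--Horne--Zeilinger (GHZ) states.
For general states, the concurrence can be written through CHSH values of two-dimensional
subspaces of the two regions \cite{LiQin}, which involves joint measurements on several qubits.
With single-qubit measurements the evidence has been negative. Guo and Ma \cite{GuoMa} studied
symmetric three-qubit operators with two settings per site numerically, and found that the
maximal violation is not monotonic in the entanglement.

In this paper we show that the two-qubit relation extends to all pure states, and we determine
its cost and its limits.
\begin{itemize}
\item If $A$ is one qubit, a fixed Bell operator has maximal violation $2\sqrt{1+C^2(\psi)}$ on
every pure $n$-qubit state. The formula also holds for any bipartition when the Schmidt rank is
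at most two (Theorem~\ref{exact}).
\item The operator for one qubit contains $2^n$ observables. No strictly increasing relation is
possible with fewer than $3\cdot2^{n-2}-1$ (Theorem~\ref{count}). In particular, two settings
per site never suffice for $n\ge4$.
\item Write the two-qubit relation as $\gamma=g(S_A)$. For any region of $k$ qubits, a fixed
Bell operator has maximal violation between $g(S_A/k)$ and $g(\min\{S_A,\ln2\})$ on every pure
state, and both bounds are sharp (Theorem~\ref{cuts}).
\item An exact one-to-one relation with the entanglement entropy exists if and only if one of
the two regions is a single qubit (Theorem~\ref{nogo}).
\end{itemize}

Two ideas from outside the study of Bell's inequality are essential. Walgate, Short, Hardy and
Vedral \cite{Walgate} showed that two orthogonal states can always be distinguished by adaptive
local measurements. Theorem~\ref{exact} follows by writing such a measurement as a polynomial in
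single-qubit observables. For larger regions we use a measurement scheme modeled on the state
certification algorithm of Gupta, He and O'Donnell \cite{GHO}, and we prove an entropy
inequality for it.

Sec.~\ref{s2} contains the exact relation, the bound on the number of observables, and the case
of mixed states. In Sec.~\ref{s3} we apply the relation to the XY chain and the Wen-Plaquette
model. Sec.~\ref{s4} treats arbitrary bipartitions, and Sec.~\ref{s5} discusses what remains
open. Two appendices collect auxiliary facts.

\section{Entanglement and Maximal Violation}
\label{s2}

An \emph{observable} is an operator $O=\mathbf a\cdot\bs$ on one qubit, where $\mathbf a$ is a
real unit vector and $\bs=(\sigma_x,\sigma_y,\sigma_z)$. A \emph{Bell operator} $\cB$ is a
polynomial with fixed real coefficients in finitely many observables, in which each monomial
contains at most one observable of each qubit. As in \cite{CCM}, its \emph{maximal violation} is
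\begin{equation}
\gamma(\rho)=\max\Tr(\rho\,\cB),
\end{equation}
where the maximum is over all the unit vectors.

A \emph{tree} on $m$ ordered qubits assigns an observable $O_t$ of the $i$-th qubit to each
string $t\in\{\pm1\}^{i-1}$, for $1\le i\le m$. It contains $2^m-1$ observables. For
$s\in\{\pm1\}^m$ we define
\begin{equation}
\Pi_s=\bigotimes_{i=1}^m\frac{1+s_i\,O_{s_1\cdots s_{i-1}}}{2},\qquad
W=\sum_s s_m\,\Pi_s .
\end{equation}
The $\Pi_s$ are orthogonal rank-one projectors that sum to the identity, so $W^2=1$ and
$\Tr W=0$. We call $W$ a \emph{tree operator}. It can also be defined iteratively: $W=O$ for one
qubit, and
\begin{equation}
W=\frac{1+O}{2}\otimes W_++\frac{1-O}{2}\otimes W_- ,
\label{rec}
\end{equation}
where $O$ acts on the first qubit and $W_\pm$ are independent tree operators on the others.

For a bipartition of $n$ qubits, take independent tree operators $W_A,W_A'$ on $A$ and
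$W_B,W_B'$ on $B$. Our Bell operator is
\begin{equation}
\cB_n=W_B\otimes(W_A+W_A')+W_B'\otimes(W_A-W_A').
\label{bell}
\end{equation}
If $A$ is one qubit, $\cB_n$ contains $2(2^{n-1}-1)+2=2^n$ observables. For $n=2$ it is the CHSH
operator. For $n=3$, with observables $a,a'$ on the first qubit, $b_\pm,b'_\pm$ on the second and
$c,c'$ on the third,
\begin{equation}
\cB_3=\tfrac12\big[b_++b_-+a(b_+-b_-)\big](c+c')
+\tfrac12\big[b'_++b'_-+a'(b'_+-b'_-)\big](c-c').
\label{three}
\end{equation}
Eq.~\eqref{rec} is the recursion behind the multisetting inequalities of \cite{multi}, with one
of the two observables replaced by the identity. Related recursions appear in \cite{CAF}.

In a local hidden-variable model every observable has a value $\pm1$. By Eq.~\eqref{rec}, so does
every tree operator, and therefore
\begin{equation}
|\langle\cB_n\rangle|\le2 .
\end{equation}
This is an ordinary Bell inequality for $n$ observers. It is linear in the correlators and needs
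neither communication nor postselection. Its quantum values are at most $2\sqrt2$
\cite{Tsirelson}.

The operator $\tilde\cB_n$ of \cite{CCM} is the special case in which $A$ is one qubit and $W_B$,
$W'_B$ are tensor products of observables.\footnote{Hence $\tilde\cB_n$ is also bounded by
$2\sqrt2$. The formula in Theorem 2.1 of \cite{CCM} gives $4\sqrt2$ for the four-qubit GHZ state,
so for $\tilde\cB_n$ it is in general only an upper bound. The operator that attains it in
\cite{Wu} is a different one.}
The advantage of general trees comes from the following form of the theorem of \cite{Walgate},
whose short proof we include.

\begin{lemma}
\label{tree}
For any orthogonal vectors $\ket{\eta_+}$ and $\ket{\eta_-}$ of $m$ qubits, possibly zero, there
is a tree operator with $W\ket{\eta_\pm}=\pm\ket{\eta_\pm}$.
\end{lemma}

\begin{proof}
The case $m=1$ is immediate. For $m>1$, let
$\mathbf z=\bra{\eta_+}\bs\otimes1\ket{\eta_-}\in\mathbb C^3$, with $\bs$ acting on the first
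qubit. Choose a real unit vector $\mathbf a$ orthogonal to $\operatorname{Re}\mathbf z$ and
$\operatorname{Im}\mathbf z$. Let $\ket{e_t}$, $t=\pm1$, be the eigenvectors of
$O=\mathbf a\cdot\bs$, and write $\ket{\eta_\pm}=\sum_t\ket{e_t}\otimes\ket{\eta^t_\pm}$. Then
\begin{equation}
\langle\eta^t_+|\eta^t_-\rangle
=\tfrac12\big(\langle\eta_+|\eta_-\rangle+t\,\mathbf a\cdot\mathbf z\big)=0 .
\end{equation}
By induction there are tree operators with $W_t\ket{\eta^t_\pm}=\pm\ket{\eta^t_\pm}$.
Eq.~\eqref{rec} gives the required $W$.
\end{proof}

The generalized $R$-matrix of \cite{CCM} has $3^{n-1}\times3$ entries and yields an upper bound.
We use a $3\times3$ matrix adapted to the state instead. Suppose that $\rho$ is supported on
$V_B\otimes V_A$, where $V_B$ and $V_A$ are arbitrary two-dimensional subspaces of the Hilbert
spaces of the regions. Let $\Sigma_i^B$ and $\Sigma_j^A$ be the Pauli matrices in orthonormal
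bases of these subspaces, and define
\begin{equation}
R_{ij}=\Tr\big(\rho\,\Sigma_i^B\otimes\Sigma_j^A\big).
\end{equation}

\begin{lemma}
\label{Rmatrix}
Let $u_1^2$ and $u_2^2$ be the two largest eigenvalues of $R^{\mathrm T}R$. The maximal violation
of $\cB_n$ satisfies
\begin{equation}
2\sqrt{u_1^2+u_2^2}\ \le\ \gamma(\rho)\ \le\ \max\Big\{2,\ 2\sqrt{u_1^2+u_2^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We use the theorem of \cite{Horodecki}: for a two-qubit state with correlation matrix $R$, the
maximum of the CHSH expectation value over four observables is $2\sqrt{u_1^2+u_2^2}$.

Given a unit vector $\mathbf b$, apply Lemma~\ref{tree} to the two eigenvectors of
$\mathbf b\cdot\boldsymbol\Sigma^B$. The resulting tree operator coincides with
$\mathbf b\cdot\boldsymbol\Sigma^B$ on $V_B$. The same holds for $A$, and the four trees are
independent. Thus $\cB_n$ reproduces every CHSH operator on $V_B\otimes V_A$, which proves the
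lower bound.

Conversely, $\Tr(\rho\cB_n)$ depends only on the compressions of the four tree operators to $V_A$
and $V_B$, and it is affine in each of them. A compression is a Hermitian $2\times2$ matrix of
norm at most one. It is therefore a convex combination of $\pm1$ and of matrices
$\mathbf b\cdot\boldsymbol\Sigma$ with $|\mathbf b|=1$, and it suffices to consider these extreme
cases. If all four matrices are traceless, the value is at most $2\sqrt{u_1^2+u_2^2}$. If one of
them is $\pm1$, the two matrices on that side commute. On each of their common eigenvectors,
either their sum or their difference vanishes and the other is $\pm2$. The CHSH operator has the
same form with respect to both sides, so its norm is then at most $2$.
\end{proof}

We can now relate the maximal violation to the concurrence without any assumption on the form of
the state.

\begin{theorem}
\label{exact}
Let $A$ be one qubit and $B$ the other $n-1$ qubits. For every pure $n$-qubit state, the maximal
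violation of $\cB_n$ is
\begin{equation}
\gamma(\psi)=2\sqrt{1+C^2(\psi)} .
\label{main}
\end{equation}
For any other bipartition, Eq.~\eqref{main} holds for every pure state of Schmidt rank at most two.
\end{theorem}

\begin{proof}
If $A$ is one qubit, the Schmidt rank is automatically at most two. In both cases we can write
\begin{equation}
\ket\psi=\lambda_+\ket{\eta_0}_B\ket{\xi_0}_A+\lambda_-\ket{\eta_1}_B\ket{\xi_1}_A ,
\end{equation}
with $\lambda_\pm\ge0$ and orthonormal pairs $\eta_0,\eta_1$ and $\xi_0,\xi_1$. These vectors may
be arbitrarily entangled within their regions. We have $C=2\lambda_+\lambda_-\le1$, and in these
bases $R=\operatorname{diag}(C,-C,1)$. Hence $u_1^2+u_2^2=1+C^2\ge1$, and the two bounds of
Lemma~\ref{Rmatrix} coincide.
\end{proof}

To state the result in terms of the entropy, let $h(\mu)=-\mu\ln\mu-(1-\mu)\ln(1-\mu)$. Define the
increasing bijection $g:[0,\ln2]\to[2,2\sqrt2]$ by
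\begin{equation}
g\big(h(\mu)\big)=2\sqrt{1+4\mu(1-\mu)},\qquad 0\le\mu\le\tfrac12 .
\label{g}
\end{equation}
Eq.~\eqref{main} then reads $\gamma=g(S_A)$.

Random states show the difference between trees and product observables. For one qubit of a
Haar-random state, the mean of $C^2$ is $1-3/(2^n+1)$ \cite{Lubkin}. The mean of $\gamma$ is
therefore $2\sqrt2-O(2^{-n})$. On the other hand, for large $n$ such a state typically has a local
model across this bipartition if signaling inside $B$ is allowed \cite[Corollary 11]{LSZ}. Such
models obey $\langle\tilde\cB_n\rangle\le2$, so a typical state does not violate the inequality of
\cite{CCM} at all.

The number of observables in $\cB_n$ is exponential. The next theorem shows that it is
asymptotically within a factor $4/3$ of the minimum over \emph{all} Bell operators.

\begin{theorem}
\label{count}
Let $A$ be one qubit and $n\ge2$. Suppose that a Bell operator with $M$ observables in total has
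maximal violation $f(C(\psi))$ on every pure $n$-qubit state, with $f$ strictly increasing. Then
\begin{equation}
M\ge3\cdot2^{n-2}-1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $D=2^{n-1}$. Write $\cB(\theta)$ for the operator with unit vectors $\theta\in(S^2)^M$. No
state has expectation value above $f(1)$, so $f(1)-\cB(\theta)$ is positive semidefinite. Let
$K_\theta$ be its kernel. Every unit vector in $K_\theta$ has $C=1$, because $f$ is strictly
increasing. Every state with $C=1$ attains $f(1)$ for some $\theta$, and so lies in some
$K_\theta$.

We first bound the dimension of $K_\theta$. Define linear maps $L_0,L_1$ into $\mathbb C^D$ by
$\psi=L_0\psi\otimes\ket0_A+L_1\psi\otimes\ket1_A$. The condition $C=1$ means $\rho_A=\frac12$.
Hence, for all $\psi\in K_\theta$,
\begin{equation}
\langle L_i\psi|L_j\psi\rangle=\tfrac12\delta_{ij}\langle\psi|\psi\rangle .
\label{iso}
\end{equation}
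By polarization, $\langle L_i\phi|L_j\psi\rangle=\frac12\delta_{ij}\langle\phi|\psi\rangle$ for
all $\phi,\psi\in K_\theta$. Thus $L_0$ and $L_1$ are injective on $K_\theta$ and have orthogonal
images. It follows that $\dim_{\mathbb C}K_\theta\le D/2$, so the unit sphere of $K_\theta$ has
real dimension at most $D-1$.

Now consider the semialgebraic set
\begin{equation}
X=\big\{(\theta,\psi):\ \cB(\theta)\psi=f(1)\psi,\ \|\psi\|=1\big\}.
\end{equation}
Projecting onto $\theta$ and using fact (F2) of Appendix~\ref{appA}, we get $\dim X\le2M+D-1$.
The projection onto $\psi$ covers all unit vectors with $C=1$. By Eq.~\eqref{iso}, these
correspond to ordered orthonormal pairs in $\mathbb C^D$, which form a manifold of real dimension
$4D-4$. Hence $4D-4\le2M+D-1$. Since $D$ is even, $M\ge3D/2-1$.
\end{proof}

For $n\ge4$ the bound exceeds $2n$. Thus no inequality with two settings per site, whatever its
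coefficients, has a maximal violation that is a strictly increasing function of the concurrence.

We close this section with mixed states, again with $A$ one qubit. Since $\cB_n$ is traceless,
white noise only rescales the maximal violation:
\begin{equation}
\gamma\big(v\ket\psi\bra\psi+(1-v)2^{-n}\big)=2v\sqrt{1+C^2(\psi)} .
\end{equation}
The violation survives for $v>1/\sqrt{1+C^2(\psi)}$, independently of $n$.

For a general state let $C(\rho)=\min\sum_ip_iC(\psi_i)$, where the minimum is over decompositions
$\rho=\sum_ip_i\ket{\psi_i}\bra{\psi_i}$. We have $\gamma(\rho)\le\sum_ip_i\gamma(\psi_i)$, and
the convex function $2\sqrt{1+C^2}$ lies below its chord on $[0,1]$. This gives the bound familiar
from bipartite CHSH tests \cite{ZZM},
\begin{equation}
\gamma(\rho)\le2+2(\sqrt2-1)\,C(\rho).
\label{mixed}
\end{equation}
It is already attained with three qubits. Let $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$ and
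\begin{equation}
\rho=p\,\ket0\bra0\otimes\ket\Phi\bra\Phi+(1-p)\ket{100}\bra{100},
\end{equation}
so that $C(\rho)\le p$. In Eq.~\eqref{three} choose $a=a'=b_-=b'_-=c=\sigma_z$, $c'=\sigma_x$,
$b_+=(\sigma_z+\sigma_x)/\sqrt2$ and $b'_+=(\sigma_z-\sigma_x)/\sqrt2$. The expectation value is
$2\sqrt2\,p+2(1-p)$. Hence $C(\rho)=p$ and Eq.~\eqref{mixed} is an equality. In particular, the
two-qubit bound $\gamma\le2\sqrt{1+C^2(\rho)}$ of \cite{VW} does not extend to $\cB_3$.

\section{Applications of Theorem \ref{exact}}
\label{s3}

We revisit the two models considered in \cite{CCM}. There the XY model was restricted to two
sites, and the six-site Wen-Plaquette model was outside the scope of the main theorem.

\subsection{Application to the XY Chain}

Consider a chain of any length in a non-uniform field,
\begin{equation}
H=-\frac J2\sum_i\Big[(1+\tilde\gamma)\sigma_x^i\sigma_x^{i+1}
+(1-\tilde\gamma)\sigma_y^i\sigma_y^{i+1}\Big]-\sum_iB_i\sigma_z^i .
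\end{equation}
The Hamiltonian commutes with the parity $\prod_i\sigma_z^i$. In an eigenstate of definite parity
$\langle\sigma_x^j\rangle=\langle\sigma_y^j\rangle=0$, so the concurrence between site $j$ and the
rest obeys $C^2=1-\langle\sigma_z^j\rangle^2$. Theorem~\ref{exact} gives
\begin{equation}
\gamma=2\sqrt{2-\langle\sigma_z^j\rangle^2}.
\end{equation}
At the critical Ising point, $\tilde\gamma=1$ and $B_i=J$, the ground-state magnetization of the
periodic chain tends to $2/\pi$ as $n\to\infty$ \cite{Pfeuty}. The maximal violation therefore
tends to $2\sqrt{2-4/\pi^2}\approx2.53$.

\subsection{Application to the Wen-Plaquette Model}

For the Wen-Plaquette model \cite{Wen} on a six-site torus, Ref.~\cite{CCM} considers the family
\begin{equation}
\ket\psi=\frac{\lambda_+}{\sqrt2}\big(-\ket{111000}+\ket{001110}\big)
+\frac{\lambda_-}{\sqrt2}\big(\ket{100011}+\ket{010101}\big),
\end{equation}
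which contains a ground state at $\lambda_\pm=1/\sqrt2$. Let $A(1)$ be the last site and $A(2)$
the last two sites. The concurrence of $A(1)$ is $2|\lambda_+\lambda_-|$, so
\begin{equation}
\gamma=2\sqrt{1+4\lambda_+^2\lambda_-^2}.
\end{equation}
The reduced density matrix of $A(2)$ has eigenvalues $\lambda_\pm^2/2$, each twice. Therefore
\begin{equation}
S_{A(1)}=g^{-1}(\gamma),\qquad S_{A(2)}=g^{-1}(\gamma)+\ln2 .
\end{equation}
In \cite{CCM} these entropies were obtained from an upper bound on the violation, and only for
$C^2\ge3/4$. Here they follow from an attained expectation value, for the whole family.

For the ground state $\gamma=2\sqrt2$. As in \cite{CCM}, we use the area law
$S=\alpha L-S_{\rm TEE}$ \cite{TEE} with boundary lengths $L=4$ and $L=6$ for the two regions. This
gives the topological entanglement entropy $S_{\rm TEE}=2S_{A(2)}-3S_{A(1)}=\ln2$.

\section{Generalized Concurrence, Entanglement Entropy and Arbitrary Bipartitions}
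\label{s4}

We now let $A=\{1,\dots,k\}$, with $1\le k<n$, and allow any Schmidt rank. We test one qubit of
$A$ against $B$, conditioned on the outcomes of the other qubits of $A$. Conditional Bell tests go
back to \cite{PR}. As in \cite{LSZ}, we include separate settings for every outcome, so that no
communication is needed.

For each $j\in A$, take a tree on $A\setminus\{j\}$ in increasing order of the sites, with
projectors $\Pi^{(j)}_s$. For each pair $(j,s)$, let $\cB^{(j,s)}$ be an independent copy of the
operator \eqref{bell} for the qubit $j$ and the region $B$. Define
\begin{equation}
\cB_{A|B}=\frac1k\sum_{j=1}^k\ \sum_{s\in\{\pm1\}^{k-1}}\Pi^{(j)}_s\otimes\cB^{(j,s)},
\end{equation}
and let $\gamma_A$ be its maximal violation. For $k=1$ this operator is $\cB_n$.

The inequality $\langle\cB_{A|B}\rangle\le2$ holds in every model that is local between $A$ and
$B$, even if arbitrary nonsignaling correlations are allowed inside each region. To see this, fix
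the hidden variable, so that the two regions respond independently. For any tree, the numbers
$\langle\Pi_s\rangle$ are nonnegative. They add up to one, as follows from nonsignaling by summing
over the outcomes from the last qubit to the first. The term $(j,s)$ thus has the form
$w(x+x')+w'(x-x')$, with $|w|,|w'|\le1$ and $|x|,|x'|\le\langle\Pi_s^{(j)}\rangle$. It is at most
$2\langle\Pi_s^{(j)}\rangle$, and summing gives the claim. A violation therefore shows nonlocality
across the chosen bipartition.

For a pure state let $p_{j,s}=\bra\psi\Pi_s^{(j)}\ket\psi$. Let $\psi_{j,s}$ be the normalized
state of $\{j\}\cup B$ after this outcome, and omit outcomes of probability zero. The copies
$\cB^{(j,s)}$ can be optimized separately, so Theorem~\ref{exact} gives
\begin{equation}
\gamma_A(\psi)=\max_{\rm trees}\ \frac1k\sum_{j,s}p_{j,s}\,2\sqrt{1+C^2(\psi_{j,s})}.
\label{cond}
\end{equation}
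The next lemma shows that suitable trees lose no entanglement in total.

\begin{lemma}
\label{poly}
For every pure state there are trees such that
\begin{equation}
\sum_{j,s}p_{j,s}\,S(\psi_{j,s})\ge S_A,\qquad
\sum_{j,s}p_{j,s}\,C^2(\psi_{j,s})\ge C^2(\psi),
\end{equation}
where $S(\psi_{j,s})$ and $C(\psi_{j,s})$ refer to the bipartition between $j$ and $B$.
\end{lemma}

\begin{proof}
Let $F(\omega)$ be either $-\Tr\omega\ln\omega$ or $2(1-\Tr\omega^2)$. Every entanglement quantity
in the lemma is the value of $F$ on the corresponding reduced state of $B$. For probabilities
$q_0,q_1$ and states $\omega_0,\omega_1$, put $\bar\omega=q_0\omega_0+q_1\omega_1$ and
\begin{equation}
\chi(\omega_0,\omega_1)=F(\bar\omega)-q_0F(\omega_0)-q_1F(\omega_1).
\end{equation}
The function $\chi$ is jointly convex in $(\omega_0,\omega_1)$. For the entropy it equals
$\sum_xq_xD(\omega_x\|\bar\omega)$, and the relative entropy $D$ is jointly convex
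\cite{Lindblad}. For the second choice it equals $2q_0q_1\Tr(\omega_0-\omega_1)^2$.

We use induction on $k$, with trees that do not depend on $F$. For $k=1$ both statements are
equalities. For $k>1$ write
\begin{equation}
\ket\psi=\sqrt{q_0}\,\ket0_1\ket{\psi_0}+\sqrt{q_1}\,\ket1_1\ket{\psi_1}
\end{equation}
with unit vectors $\psi_x$, where $\psi_x$ is arbitrary if $q_x=0$. Let $\omega_x$ be the reduced
state of $\psi_x$ on $B$, so that $\rho_B=\bar\omega$.

For $j\ge2$, the tree starts with $\sigma_z$ on qubit $1$. In the branch $\ket x_1$ it continues
with the tree that the induction hypothesis provides for $\psi_x$ and $j$. Hence the terms with
$j\ge2$ add up to at least
\begin{equation}
q_0F(\omega_0)+q_1F(\omega_1).
\label{rest}
\end{equation}

For $j=1$, we construct a tree on $\{2,\dots,k\}$ whose outcomes have the same probabilities in
$\psi_0$ and $\psi_1$. Suppose that the projector $\Pi_t$ of a partial string $t$ has the same
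expectation value in both states. This is true for the empty string. With $\bs$ acting on the next
qubit, choose $\mathbf a_t$ orthogonal to the real vector
\begin{equation}
\bra{\psi_0}\Pi_t\otimes\bs\ket{\psi_0}-\bra{\psi_1}\Pi_t\otimes\bs\ket{\psi_1}.
\end{equation}
Then each of the projectors $\Pi_t\otimes\frac12(1\pm\mathbf a_t\cdot\bs)$ again has the same
expectation value in both states, and the construction continues.

A complete outcome $s$ thus has probability $p_{1,s}$ in each of $\psi_0$, $\psi_1$ and $\psi$. It
turns $\psi_x$ into a unit vector $\phi_{x,s}$ on $B$. With
$P_{x,s}=\ket{\phi_{x,s}}\bra{\phi_{x,s}}$ we have
\begin{equation}
\ket{\psi_{1,s}}=\sum_x\sqrt{q_x}\,\ket x_1\ket{\phi_{x,s}},\qquad
\omega_x=\sum_sp_{1,s}P_{x,s}.
\end{equation}
The weights $q_x$ are the same for every $s$, and $F$ vanishes on pure states. By joint convexity,
the terms with $j=1$ add up to
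\begin{equation}
\sum_sp_{1,s}F(q_0P_{0,s}+q_1P_{1,s})=\sum_sp_{1,s}\,\chi(P_{0,s},P_{1,s})
\ge\chi(\omega_0,\omega_1).
\end{equation}
Adding Eq.~\eqref{rest} gives $F(\rho_B)$.
\end{proof}

Polygamy inequalities of this type are known when the assisting parties may measure jointly
\cite{polygamy}. Lemma~\ref{poly} uses only adaptive single-qubit measurements, as in localizable
entanglement \cite{LE}. This is what allows it to be used in a Bell operator.

\begin{theorem}
\label{cuts}
For every pure $n$-qubit state and every region $A$ of $k$ qubits,
\begin{equation}
g\Big(\frac{S_A}{k}\Big)\ \le\ \gamma_A(\psi)\ \le\ g\big(\min\{S_A,\ln2\}\big)
\label{sandS}
\end{equation}
and
\begin{equation}
2+\frac{2(\sqrt2-1)}{k}\,C^2(\psi)\ \le\ \gamma_A(\psi)\ \le\ 2\sqrt{1+C^2(\psi)} .
\label{sandC}
\end{equation}
If $k\le n-k$, each bound in Eq.~\eqref{sandS} is attained for every value
$S_A\in[0,k\ln2]$.
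\end{theorem}

\begin{proof}
For the lower bounds, insert the trees of Lemma~\ref{poly} into Eq.~\eqref{cond}. The weights
$p_{j,s}/k$ sum to one. The function $g$ is increasing, and it is convex by Appendix~\ref{appB}.
Hence
\begin{equation}
\gamma_A\ge\frac1k\sum_{j,s}p_{j,s}\,g\big(S(\psi_{j,s})\big)
\ge g\Big(\frac1k\sum_{j,s}p_{j,s}S(\psi_{j,s})\Big)\ge g\Big(\frac{S_A}k\Big).
\end{equation}
The lower bound in Eq.~\eqref{sandC} follows in the same way from
$\sqrt{1+x}\ge1+(\sqrt2-1)x$ on $[0,1]$.

For the upper bounds, let $\Lambda$ be the largest eigenvalue of $\rho_B$, and put
$\mu=\min\{1-\Lambda,\frac12\}$. Take any trees, and let $1-\mu_{j,s}\ge\mu_{j,s}$ be the squared
Schmidt coefficients of $\psi_{j,s}$. For each $j$, the conditional states of $B$ average to
$\rho_B$. The largest eigenvalue is a convex function, so $\sum_sp_{j,s}(1-\mu_{j,s})\ge\Lambda$.
Together with $\mu_{j,s}\le\frac12$, this gives $\sum_sp_{j,s}\mu_{j,s}\le\mu$. The function
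$x\mapsto\sqrt{1+4x(1-x)}$ is concave and increasing on $[0,\frac12]$. Therefore
\begin{equation}
\gamma_A\le2\sqrt{1+4\mu(1-\mu)}=g\big(h(\mu)\big).
\end{equation}
The spectrum of $\rho_B$ is majorized by $(1-\mu,\mu,0,\dots,0)$, because $\Lambda\le1-\mu$. Hence
$S_A\ge h(\mu)$ and $C^2(\psi)\ge4\mu(1-\mu)$. Since also $h(\mu)\le\ln2$, both upper bounds
follow.

It remains to prove sharpness. Suppose that each qubit $j\in A$ forms a pure pair of concurrence
$C_j$ with its own partner in $B$. Measuring the other qubits of $A$ does not affect this pair, so
\begin{equation}
\gamma_A=\frac1k\sum_j2\sqrt{1+C_j^2}.
\label{pairs}
\end{equation}
Identical pairs attain the lower bound in Eq.~\eqref{sandS}.

For the upper bound take
$\ket\psi=\sum_{x\in\{0,1\}^k}\sqrt{q_x}\,\ket x_A\ket{x\,0\cdots0}_B$, for which $S_A$ is the
Shannon entropy of $q$. Measure $\sigma_x$ on every qubit of $A\setminus\{j\}$. After any outcome,
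the reduced state of qubit $j$ is diagonal, and its entries are the marginal distribution of
$x_j$. For $S_A=h(\mu)\le\ln2$, put the weights $1-\mu$ and $\mu$ on the strings $0\cdots0$ and
$1\cdots1$. This gives $\gamma_A=g(S_A)$. For $S_A\ge\ln2$, interpolate linearly between the case
$\mu=\frac12$ and the uniform distribution. The entropy takes every value in $[\ln2,k\ln2]$, while
all one-bit marginals stay uniform. This gives $\gamma_A=2\sqrt2$.
\end{proof}

Thus $\gamma_A>2$ exactly when the state is entangled across the bipartition. A state with
volume-law entropy $S_A\ge\kappa k$, $\kappa>0$, has $\gamma_A\ge g(\kappa)>2$ for all system
sizes. Since $\cB_{A|B}$ is traceless, this violation tolerates a fraction of white noise that
does not depend on $k$ or $n$.

Eq.~\eqref{pairs} also covers the states in Sec.~4 of \cite{CCM}, for which an upper bound was
given there. They consist of $k-1$ Bell pairs and one further pair. The concurrence of the last
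pair equals the generalized concurrence $C(k,\psi)=\sqrt{2(1-2^{k-1}\Tr\rho_A^2)}$ of \cite{CCM}.
For these states we obtain the exact relation
\begin{equation}
\gamma_A=\frac2k\Big[(k-1)\sqrt2+\sqrt{1+C^2(k,\psi)}\Big].
\end{equation}

The two bounds in Eq.~\eqref{sandS} coincide for all states when $k=1$. For larger regions, no
choice of Bell operator makes the relation exact.

\begin{theorem}
\label{nogo}
A Bell operator whose maximal violation is a one-to-one function of $S_A$ on all pure $n$-qubit
states exists if and only if $A$ or $B$ is a single qubit.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{exact}. Suppose that both regions have at least two qubits and that
such an operator exists. Choose three orthonormal vectors in each region, and define
\begin{equation}
\ket{\psi(x,t)}=\sqrt{(1-t)x}\,\ket{\eta_0}\ket{\xi_0}
+\sqrt{(1-t)(1-x)}\,\ket{\eta_1}\ket{\xi_1}+\sqrt t\,\ket{\eta_2}\ket{\xi_2}.
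\end{equation}
The entropy of this state is $h(t)+(1-t)h(x)$. For all $t$ in a small interval $(0,t_0)$, the
equation
\begin{equation}
h(t)+(1-t)h(x)=h(\tfrac14)
\label{level}
\end{equation}
has a unique solution $x(t)\in(0,\frac12)$, and $x(t)\to\frac14$ as $t\to0$.

The function $\Gamma(x,t)=\gamma(\psi(x,t))$ is semialgebraic by fact (F1) of Appendix~\ref{appA}.
By assumption, Eq.~\eqref{level} is equivalent to $\Gamma(x,t)=\Gamma(\frac14,0)$. Hence $x(t)$ is
a semialgebraic function. However, Eq.~\eqref{level} gives
\begin{equation}
h(\tfrac14)-h\big(x(t)\big)=\frac{h(t)-t\,h(\frac14)}{1-t}\sim t\ln\frac1t\qquad(t\to0).
\end{equation}
Since $h'(\frac14)=\ln3$, we find $\frac14-x(t)\sim t\ln(1/t)/\ln3$. This is not asymptotic to a
multiple of a power of $t$, which contradicts fact (F3).
\end{proof}

\section{Discussion and Outlook}
\label{s5}

We showed that the relation $\gamma=2\sqrt{1+C^2}$ holds between any one qubit and the rest of any
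pure $n$-qubit state, for a single Bell inequality. This gives the general relation sought in
\cite{CCM}. Theorem~\ref{count} explains why it cannot be found among inequalities with few
settings. For larger regions, an exact relation with the entanglement entropy is impossible, and
the sharp bounds of Theorem~\ref{cuts} take its place.

As for two qubits, the optimal observables depend on the state. Their number is a serious cost if
all $n$ observers are spacelike separated. If outcomes may be fed forward inside each region, one
run of $\cB_n$ follows one branch of a tree on each side and uses $n$ single-qubit measurements.
The expectation value can then be estimated to accuracy $\epsilon$ with $O(\epsilon^{-2})$ runs,
independently of $n$. Our violations never exceed $2\sqrt2$, so on GHZ states they are smaller
than those of Mermin-type operators \cite{Wu}.

Three questions remain open. The first is the exact minimal number of observables, which lies
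between $3\cdot2^{n-2}-1$ and $2^n$. In particular, our bound does not exclude two settings per
site for $n=3$. The second is whether Theorem~\ref{nogo} also holds with the concurrence in place
of the entropy, since our proof relies on the logarithm. The third is whether another Bell operator
with the same local and quantum bounds can avoid the factor $1/k$ in Theorem~\ref{cuts}.

\appendix

\section{Some Facts on Semialgebraic Sets}
\label{appA}

A subset of $\mathbb R^N$ is semialgebraic if it is a finite union of sets defined by finitely many
polynomial equations and inequalities with real coefficients. A function is semialgebraic if its
graph is. We use three standard facts \cite{semialg}.
\begin{itemize}
\item[(F1)] A set defined from semialgebraic sets by Boolean operations and quantifiers over real
variables is semialgebraic (Tarski--Seidenberg). In particular, the maximum of a continuous
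semialgebraic function over a product of spheres is a semialgebraic function of the remaining
variables.
\item[(F2)] Let $\pi:X\to Y$ be a semialgebraic map. Then $\dim\pi(X)\le\dim X$. If every fiber has
dimension at most $d$, then $\dim X\le\dim Y+d$. For a semialgebraic smooth manifold, this
dimension is the usual one.
\item[(F3)] A semialgebraic function on $(0,t_0)$ either vanishes for all small $t$, or is
asymptotic to $ct^q$ as $t\to0$, with $c\ne0$ and $q$ rational.
\end{itemize}

\section{Convexity of the Function $g$}
\label{appB}

In Eq.~\eqref{g} put $r=1-2\mu$, $S=h(\mu)$ and $u=g(S)/2=\sqrt{2-r^2}$. For $0<r<1$ we have
$dS/dr=-\operatorname{artanh}r$ and $du/dr=-r/u$. With $y=r^2$,
\begin{equation}
\frac{dS}{du}=\sqrt{2-y}\;\varphi(y),\qquad
\varphi(y)=\frac{\operatorname{artanh}r}{r}=\sum_{l\ge0}\frac{y^l}{2l+1}.
\end{equation}
The derivative of this expression with respect to $y$ has the sign of
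\begin{equation}
2(2-y)\varphi'(y)-\varphi(y)=\sum_{l\ge0}\Big(\frac{4(l+1)}{2l+3}-1\Big)y^l>0 .
\end{equation}
Since $y=2-u^2$, the slope $dS/du$ is positive and decreases with $u$. Thus $S$ is an increasing
concave function of $u$, and $g$ is increasing and convex. Continuity extends this to the
endpoints.

\end{document}
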